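\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Spectrum and nodal count determine a flat torus\\ in almost every unit cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flat tori of dimension $n\ge4$ can be isospectral without being isometric.
Gnutzmann, Smilansky and Sondergaard conjectured that such tori differ in their
nodal count, the mean number of nodal domains which the eigenfunctions of a level
have in a unit cell. Until now a proof was available for one family in four
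dimensions, and only with finer, unaveraged data. We prove that for every flat
torus, in every dimension, and for almost every choice of its unit cell, the
spectrum and the nodal count determine the torus among all flat tori with all
unit cells. The word ``almost'' cannot be dropped: we give counterexamples to the
unrestricted conjecture in every dimension $n\ge12$. We also show that two nodal
counts which differ at all differ, in mean square, at least as strongly as was
predicted heuristically. For the Conway--Sloane family we find the first level at
which the counts differ and the growth of their weighted variance.
\end{abstract}

\section{Introduction}

Kac's question, whether the shape of a drum can be heard \cite{Kac}, has a
negative answer already for flat tori. Milnor \cite{Milnor} found an isospectral,
non-isometric pair in sixteen dimensions, Kneser \cite{Kneser} one in twelve, and
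Schiemann one in four, the lowest dimension possible \cite{Schiemann}. Conway and
Sloane \cite{CS} placed Schiemann's pair in a family with four parameters. Its two
members are non-isometric whenever the parameters are distinct \cite{CH}.

Gnutzmann, Smilansky and Sondergaard \cite{GSS} proposed that nodal domains supply
the missing information. They counted the nodal domains of each real plane wave
inside a unit cell, and averaged the result over each degenerate level. They
conjectured that this \emph{nodal count} separates isospectral flat tori. Their
evidence was numerical and concerned the Conway--Sloane pairs. They also argued
heuristically that at energy $E$ the difference of the two counts has mean square
of order $E/g(E)$, where $g(E)$ is the degeneracy.

Br\"uning, Klawonn and Puhle \cite{BPK} proved that the Conway--Sloane pairs are
separated if one keeps, at each level, the list of the individual counts instead
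of their average. If the domains are counted on the closed torus and not in a
cell, the counts determine tori of dimension two and three up to scale
\cite{Klawonn}, but they fail to separate the Conway--Sloane pairs, as Br\"uning
and Fajman showed \cite{BF}. For graphs, both positive results \cite{BSS} and
counterexamples \cite{OB} are known. For the count of \cite{GSS} itself, we know
of no earlier theorem which covers general tori, and of no counterexample.

Here we treat that count in all dimensions. It depends on the unit cell, and so
does the answer. Our main result, theorem \ref{th:main}, states that a cell which
satisfies finitely many explicit inequalities has a nodal count which, together
with the spectrum, determines the torus. Almost every cell of every torus
satisfies them, and nothing is assumed about the competing torus or its cell. On
the other hand, Kneser's two tori have cells with identical nodal counts (theorem
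\ref{th:counter}). Behind both results lies an exact description of the
information which the nodal count carries (theorem \ref{th:profile}). Theorems
\ref{th:var} and \ref{th:CS} concern the size of the difference and the
Conway--Sloane family.

Two of our tools come from earlier work. We regard theta sums as functions on a
homogeneous space and average them along horocycles, as Marklof did
\cite{Marklof}. We also use the linearity of the conditions for isospectrality,
which goes back to Wolpert \cite{Wolpert}.

Section \ref{sec:tori} collects the facts on flat tori and theta functions which
we need. The five theorems are stated in section \ref{sec:nodal}. They are proved
there, except for theorem \ref{th:var}, whose proof is in the appendices. Section
\ref{sec:sum} lists what remains open.

\section{Flat tori}\label{sec:tori}

Let $T=\R^n/L$ be a flat torus, $n\ge2$. A \emph{cell} of $T$ is a basis
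$\be_1,\dots,\be_n$ of the lattice $L$. Its edges have lengths $\ell_r=|\be_r|$
and directions $\bu_r=\be_r/\ell_r$. We label a torus with a cell by the inverse
$Q$ of the Gram matrix $(\be_r\cdot\be_s)$. A vector $\xi$ of the dual lattice
$\Lambda$ has the integer coordinates $q_r=\xi\cdot\be_r$, and
$|\xi|^2=\bq\cdot Q\bq$. Primes will refer to a second torus with a cell.

\subsection{Spectra}\label{sec:spectra}

The plane wave $\exp(2\pi\ii\,\xi\cdot\mathbf{x})$, $\xi\in\Lambda$, has the
eigenvalue $4\pi^2|\xi|^2$. We call $E=|\xi|^2$ a \emph{level}, and write $g_Q(E)$
for the number of $\xi\in\Lambda$ with $|\xi|^2=E$. Two tori are isospectral if
$g_Q=g_{Q'}$. They then have the same dimension and volume.

For $\tau=x+\ii y$ with $y>0$, and $\bv\in\mathbb{C}^n$, define
\begin{equation}\label{eq:Theta}
\Theta_Q(\tau,\bv)=y^{n/4}\,e^{\frac{\pi}{2}(\bv\cdot\bv-\bv\cdot\bar\bv)}
\sum_{\xi\in\Lambda}e^{\ii\pi\tau|\xi|^2+2\pi\ii\sqrt y\,\xi\cdot\bv},
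\end{equation}
where the dot is bilinear. We use three properties of this function.

\medskip\noindent\textit{(a)} The term of (\ref{eq:Theta}) with index $\xi$ has
modulus $y^{n/4}\exp(-\pi|\sqrt y\,\xi+\operatorname{Im}\bv|^2)$. Hence $\Theta_Q$
is bounded in $\bv$, locally uniformly in $\tau$. It is also smooth, and even in
$\bv$.

\medskip\noindent\textit{(b)} Let $Q$ and $NQ^{-1}$ have even integer entries,
where $N\ge2$ is an integer. Let $\gamma\in\Gamma_0(N)$, that is,
$\gamma\in SL(2,\Z)$ and $N\mid\gamma_{21}$. Put $J=\gamma_{21}\tau+\gamma_{22}$
and $\beta=\arg J$. Then
\begin{equation}\label{eq:modular}
\Theta_Q(\gamma\tau,e^{-\ii\beta}\bv)=\chi(\gamma)\,e^{\ii n\beta/2}\,
\Theta_Q(\tau,\bv),\qquad|\chi(\gamma)|=1 .
\end{equation}
Indeed, let $\vartheta(\tau,\mathbf z)=\sum_\xi
e^{\ii\pi\tau|\xi|^2+2\pi\ii\xi\cdot\mathbf z}$. The functional equation of
Riemann's theta function \cite[II.5]{Mumford}, for the period matrix $\tau Q$,
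reads
\[
\vartheta(\gamma\tau,\mathbf z/J)=\chi(\gamma)\,J^{n/2}\,
e^{\ii\pi\gamma_{21}\mathbf z\cdot\mathbf z/J}\,\vartheta(\tau,\mathbf z).
\]
This gives (\ref{eq:modular}), because $\operatorname{Im}\gamma\tau=y/|J|^2$ and
$\bar J+2\ii\gamma_{21}y=J$. Setting $\bv=0$ shows that isospectral tori have the
same $\chi(\gamma)$.

\medskip\noindent\textit{(c)} For such $Q$ we have $\Lambda\subset L$. The series
(\ref{eq:Theta}), taken over the cosets of $\Lambda$ in $L$, transform linearly
among themselves under $\tau\mapsto\tau+1$ and, by Poisson summation, under
$\tau\mapsto-1/\tau$. So for any $\gamma\in SL(2,\Z)$, the function
$e^{-\ii n\beta/2}\Theta_Q(\gamma\tau,e^{-\ii\beta}\bv)$ is the series
(\ref{eq:Theta}) summed over $\xi\in L$, with coefficients $c_\gamma(\xi)$ which
depend only on $\xi$ modulo $\Lambda$. Setting $\bv=0$ and letting $y\to\infty$
shows that isospectral tori have the same $c_\gamma(0)$.

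\subsection{Isospectral flat tori in four and twelve dimensions}\label{sec:pairs}

The Conway--Sloane pair with positive parameters $a,b,c,d$ is
\begin{equation}\label{eq:CS}
Q^\pm=\tfrac1{12}(K\pm3I)^\top\operatorname{diag}(a,b,c,d)\,(K\pm3I),\qquad
K=\begin{pmatrix}0&1&-1&-1\\-1&0&1&-1\\1&-1&0&-1\\1&1&1&0\end{pmatrix}.
\end{equation}
It is isospectral for all values of the parameters \cite{CS}. These are the cells
of \cite{GSS,BPK} with the third and fourth edges reversed, which does not affect
the nodal count. Two properties are checked directly.

\medskip\noindent\textit{i.} $K^\top=-K$ and $K^\top K=3I$, so the matrices
$(K\pm3I)/\sqrt{12}$ are orthogonal. The inverses of $Q^\pm$ are thus obtained by
inverting the parameters. They have equal diagonals, so the two cells have equal
edge lengths.

\medskip\noindent\textit{ii.} Let $P$ be one of the three signed permutations
which send $(q_1,q_2,q_3,q_4)$ to $(q_2,q_1,q_3,-q_4)$, to $(q_1,q_3,q_2,-q_4)$ or
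to $(-q_1,q_2,q_4,q_3)$. Then $PK=-KP$, and hence $P(K\pm3I)=-(K\mp3I)P$.

\medskip
Kneser's pair is $L=D_{12}$ and $L'=E_8\oplus D_4$. Here $D_m$ consists of the
vectors of $\Z^m$ with even coordinate sum, and
$E_8=D_8\cup(D_8+(\frac12,\dots,\frac12))$. The shortest nonzero vectors, the
\emph{roots}, have squared length $2$. The root system of $L$ is irreducible and
that of $L'$ is not, so the tori are not isometric.

We need a refinement of their isospectrality. For a vector $\bv$ of a lattice $M$
put
\[
Z_M(\bv)=\sum_{\mathbf m\in M}
e^{\ii\pi\tau|\mathbf m|^2+2\pi\ii z\,\mathbf m\cdot\bv},\qquad z\in\mathbb{C}.
\]
Let $\theta_3(z)$ and $\theta_2(z)$ be the sums of $e^{\ii\pi\tau k^2+2\pi\ii kz}$
over $k\in\Z$ and over $k\in\Z+\frac12$, and let
$\theta_4(z)=\theta_3(z+\frac12)$. Set $\rho_1=\theta_3(z)^2\theta_3(0)^2$ and
$\sigma_1=\theta_4(z)^2\theta_4(0)^2$, and let $\rho_0,\sigma_0$ be their values
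at $z=0$. Jacobi's identity \cite[\S21.2]{WW} is
$\theta_2(z)^2\theta_2(0)^2=\rho_1-\sigma_1$.

Say that $\bv$ has \emph{type} $j$ if $2j$ of its coordinates are $\pm1$ and the
others vanish. Summing coordinate by coordinate, we find that $Z_M(\bv)$ then
equals
\begin{align*}
\mathcal C_j&=\tfrac12\big(\rho_1^j\rho_0^{3-j}+\sigma_1^j\sigma_0^{3-j}\big)
&&(M=D_{12},\ j\le3),\\
\mathcal E_j&=\tfrac12\big(\rho_1^j\rho_0^{2-j}+\sigma_1^j\sigma_0^{2-j}
+(\rho_1-\sigma_1)^j(\rho_0-\sigma_0)^{2-j}\big)&&(M=E_8,\ j\le2),\\
\mathcal F_j&=\tfrac12(\rho_j+\sigma_j)&&(M=D_4,\ j\le1).
\end{align*}
The automorphisms of $E_8$ are transitive on its vectors of squared length $2$,
and on those of squared length $4$ \cite[ch.~4]{SPLAG}. So $\mathcal E_j$ applies
to every $\bv\in E_8$ with $|\bv|^2=2j\le4$. Now substitute
$\rho=\rho_0+s\rho_1$ and $\sigma=\sigma_0+s\sigma_1$ in the identity
\[
\tfrac12(\rho^3+\sigma^3)=
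\tfrac12\big(\rho^2+\sigma^2+(\rho-\sigma)^2\big)\cdot\tfrac12(\rho+\sigma),
\]
and compare the powers of $s$. The result is
\begin{equation}\label{eq:polar}
\mathcal C_0=\mathcal E_0\mathcal F_0,\quad
3\mathcal C_1=2\mathcal E_1\mathcal F_0+\mathcal E_0\mathcal F_1,\quad
3\mathcal C_2=\mathcal E_2\mathcal F_0+2\mathcal E_1\mathcal F_1,\quad
\mathcal C_3=\mathcal E_2\mathcal F_1 .
\end{equation}
By Poisson summation, the first of these relations is Kneser's isospectrality.

\section{Nodal domains and isospectrality}\label{sec:nodal}

\subsection{Counting nodal domains}

The nodal hyperplanes of $\sin(2\pi\xi\cdot\mathbf x)$ cut the parallelepiped
spanned by the edges into $2\|\bq\|_1$ slabs, where $\|\bq\|_1=\sum_r|q_r|$. (The
cosine has one slab more \cite{BPK}. This only adds a constant to the averages.)
The nodal count of \cite{GSS} is
\begin{equation}\label{eq:nu}
\nu_Q(E)=\frac{2w_Q(E)}{g_Q(E)},\qquad
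w_Q(E)=\sum_{\bq\cdot Q\bq=E}\|\bq\|_1 .
\end{equation}
We compare it with a much more detailed quantity. Project the wave vectors of the
level on the edges of the cell, and record the projections in the measure
\begin{equation}\label{eq:profile}
\mu_{Q,E}(s)=\sum_{r=1}^n\ell_r\sum_{\xi\in\Lambda,\ |\xi|^2=E}
\delta(s-\xi\cdot\bu_r).
\end{equation}
We call it the \emph{profile} of the level. Since $w_Q(E)=\int|s|\dd\mu_{Q,E}$,
the nodal count gives just one moment of each profile. Taken over all levels,
however, this moment determines the profiles completely.

\begin{theorem}\label{th:profile}
Let $Q,Q'$ be isospectral. Then $\nu_Q(E)=\nu_{Q'}(E)$ at every level if and only
if $\mu_{Q,E}=\mu_{Q',E}$ at every level.
\end{theorem}

\begin{proof}
Equal profiles give equal counts. For the converse define
\begin{equation}\label{eq:Phi}
\Phi_Q(\tau,\alpha)=\frac1{2\pi^2}\sum_r\ell_r\int_\R
\big[\Theta_Q(\tau,0)-\Theta_Q(\tau,te^{\ii\alpha}\bu_r)\big]\frac{\dd t}{t^2},
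\qquad\Phi=\Phi_Q-\Phi_{Q'} .
\end{equation}
By \textit{(a)} the bracket is $O(\min(1,t^2))$, locally uniformly in
$(\tau,\alpha)$. So $\Phi$ is continuous, and it has period $\pi$ in $\alpha$.
From $\int_\R(1-\cos2\pi st)\,t^{-2}\dd t=2\pi^2|s|$ we get
\begin{equation}\label{eq:Phi0}
\Phi(\tau,0)=y^{\frac n4+\frac12}\sum_E\big(w_Q(E)-w_{Q'}(E)\big)e^{\ii\pi\tau E}.
\end{equation}

\emph{Rational tori.} Let $Q,Q'$ be rational. After a common rescaling both
satisfy \textit{(b)} with the same $N$. Therefore
\begin{equation}\label{eq:inv}
|\Phi(\gamma\tau,\alpha-\arg J)|=|\Phi(\tau,\alpha)|,\qquad\gamma\in\Gamma_0(N).
\end{equation}
If the counts agree, (\ref{eq:Phi0}) vanishes for all $\tau$, and (\ref{eq:inv})
gives $\Phi(\tau,\arg J)=0$. We may take $\gamma_{21}=N^j$ with $j\ge1$, and any
$\gamma_{22}\equiv1\pmod N$. The quotients $\gamma_{22}/\gamma_{21}$ are dense in
$\R$, so the angles $\arg J$ are dense in $(0,\pi)$. By continuity $\Phi$ vanishes
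identically.

For complex $\lambda$, (\ref{eq:Theta}) shows that
\begin{equation}\label{eq:taylor}
\sum_r\ell_r\Theta_Q(\tau,\lambda\bu_r)-\sum_r\ell'_r\Theta_{Q'}(\tau,\lambda\bu'_r)
=e^{-\pi|\lambda|^2/2}\sum_{k\ge0}\phi_k(\tau)\lambda^{2k},
\end{equation}
where the series is an entire function of $\lambda$. Insert this in
(\ref{eq:Phi}) and integrate over $\alpha$ first. The Fourier coefficient of
$e^{2\ii k\alpha}$ in $2\pi^2\Phi$ is
\[
\phi_0(\tau)\int_\R\frac{1-e^{-\pi t^2/2}}{t^2}\dd t\quad(k=0),\qquad
-\phi_k(\tau)\int_\R t^{2k-2}e^{-\pi t^2/2}\dd t\quad(k\ge1).
\]
All these integrals are positive. Hence every $\phi_k$ vanishes, and so does
(\ref{eq:taylor}). For real $\lambda$ its left side is
\[
y^{n/4}\sum_Ee^{\ii\pi\tau E}\int e^{2\pi\ii\sqrt y\,\lambda s}
\dd(\mu_{Q,E}-\mu_{Q',E})(s).
\]
Fourier inversion, first in $x$ and then in $\lambda$, shows that the profiles
agree.

\emph{Arbitrary tori.} Let $Q,Q'$ be real, with equal spectra and counts. Consider
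the pairs $(Y,Y')$ of symmetric matrices such that, for all $\bq,\bq'\in\Z^n$,
\[
\bq\cdot Q\bq=\bq'\cdot Q'\bq'\quad\Longrightarrow\quad
\bq\cdot Y\bq=\bq'\cdot Y'\bq' .
\]
They form a linear space which contains $(Q,Q')$ and is defined by equations with
integer coefficients. So $(Q,Q')$ is a limit of rational positive definite pairs
in this space. For such a pair, $Y$ is constant on each level set of $Q$ in
$\Z^n$, and $Y'$ takes the same value on the corresponding level set of $Q'$. Thus
the levels of $Y$ and $Y'$ arise by merging those of $Q$ and $Q'$ in the same way.
It follows that $g_Y=g_{Y'}$ and $w_Y=w_{Y'}$, so $Y$ and $Y'$ have equal
profiles. Equality of the profiles is equivalent to equality of the sums
\begin{equation}\label{eq:gen}
\sum_r\ell_r\sum_{\bq\in\Z^n}e^{-\pi t\,\bq\cdot Q\bq+2\pi\ii\kappa q_r/\ell_r},
\qquad t>0,\ \kappa\in\R .
\end{equation}
Since $\ell_r^2=(Q^{-1})_{rr}$, these sums are continuous in $Q$, and the equality
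passes to the limit.
\end{proof}

\subsection{Nodal counts and isospectrality}

Given the torus $T$, fix a number $R$ such that the vectors of $\Lambda$ of length
at most $R$ generate $\Lambda$. Call a cell of $T$ \emph{non-resonant} if
\begin{equation}\label{eq:nonres}
\xi\cdot\bu_i+\eta\cdot\bu_j\ne\zeta\cdot\bu_k
\end{equation}
for all indices $i,j,k$, and all $\xi,\eta,\zeta\in\Lambda$ of length at most $2R$
with $\xi+\eta\neq\zeta$. These are finitely many conditions, and they involve no
other torus.

\begin{theorem}\label{th:main}
Let $T$ be any flat torus of dimension $n\ge2$.

\noindent(i) Give $T$ a non-resonant cell. If a flat torus $T'$, with any cell,
has the same spectrum and the same nodal count, then $T'$ is isometric to $T$.

\noindent(ii) Among the cells of $T$ with $\sum_r\ell_r^2\le H$, the proportion of
non-resonant ones tends to $1$ as $H\to\infty$.
\end{theorem}

\begin{proof}
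(i) By theorem \ref{th:profile} the profiles agree. Let $\xi'\in\Lambda'$ and
$E=|\xi'|^2$. The number $\xi'\cdot\bu'_1$ lies in the support of $\mu_{Q',E}$,
and so in that of $\mu_{Q,E}$. We can therefore choose $f(\xi')\in\Lambda$ and an
index $r(\xi')$ with
\[
|f(\xi')|=|\xi'|,\qquad f(\xi')\cdot\bu_{r(\xi')}=\xi'\cdot\bu'_1 .
\]
Let $B\subset\Lambda$ and $B'\subset\Lambda'$ be the sets of vectors of length at
most $R$. For $\xi',\eta'\in B'$ we have
\[
f(\xi')\cdot\bu_{r(\xi')}+f(\eta')\cdot\bu_{r(\eta')}
=f(\xi'+\eta')\cdot\bu_{r(\xi'+\eta')},
\]
and the three values of $f$ have length at most $2R$. By (\ref{eq:nonres}),
$f(\xi')+f(\eta')=f(\xi'+\eta')$. Taking squared lengths gives
$f(\xi')\cdot f(\eta')=\xi'\cdot\eta'$. So $f$ coincides on $B'$ with an
orthogonal map $O$.

By isospectrality $B$ and $B'$ have equally many elements, hence $OB'=B$. Since
$B$ generates $\Lambda$, we get $O\Lambda'\supset\Lambda$. The two lattices have
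equally many points in every ball about the origin, so $O\Lambda'=\Lambda$. Then
$OL'=L$.

(ii) Let the columns of a matrix $A$ form one cell. The cells of the same
orientation are the matrices $AM$ with $M\in SL(n,\Z)$. The other orientation is
treated in the same way. It is enough to show that each single condition
(\ref{eq:nonres}) fails for a vanishing proportion of the $M$. Its failure can be
written as $\sum_r\kappa_r\cdot\bu_r=0$, with fixed vectors $\kappa_r$ whose sum
is $\xi+\eta-\zeta\ne0$. The expression
\[
F(M)=(\ell_1\cdots\ell_n)^{2^n}\prod_{\epsilon\in\{\pm1\}^n}\
\sum_r\epsilon_r\frac{\kappa_r\cdot\be_r}{\ell_r}
\]
then vanishes. It contains only even, non-negative powers of each $\ell_r$. So it
is a polynomial in the entries of $M$, homogeneous in each column. It is not the
zero polynomial: choose $j$ with $\kappa_j\ne0$, put $\be_j=\kappa_j$, and take
nonzero $\be_r\perp\kappa_r$ for $r\ne j$.

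Expand the coefficients of $F$ in a basis of their rational span. One nonzero
component, cleared of denominators, is an integer polynomial $F_0$. It is
homogeneous in each column and vanishes at all integer zeros of $F$. Modulo a
large prime $p$ it has $O(p^{n^2-1})$ zeros. Rescaling the first column shows that
$O(p^{n^2-2})$ of them have determinant $1$. This is a fraction $O(1/p)$ of
$SL(n,\Z/p\Z)$.

Finally, $(\sum_r\ell_r^2)^{1/2}$ is a norm of $M$. For any norm, the elements of
$SL(n,\Z)$ in a ball of growing radius become equidistributed among the classes in
$SL(n,\Z/p\Z)$ \cite[section 3]{NS}. The upper limit of our proportion is
therefore $O(1/p)$ for every large $p$, and so it is zero.
\end{proof}

Non-resonant cells are also easy to write down. Take a primitive vector
$\be_1\in L$ which is orthogonal to no nonzero vector of $\Lambda$ of length at
most $6R$. Complete it to a basis, and replace $\be_r$ by $\be_r+m\be_1$ for
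$r\ge2$. As $m\to\infty$ all the directions tend to $\bu_1$, so (\ref{eq:nonres})
holds for large $m$.

\subsection{Isospectral tori with equal nodal counts}

The only restriction placed on the cell in \cite{GSS} is that its edges do not
split into two mutually orthogonal subsets. Call such a cell \emph{connected}.
This restriction is not enough.

\begin{theorem}\label{th:counter}
The tori $\R^{12}/D_{12}$ and $\R^{12}/(E_8\oplus D_4)$ have the same nodal count
whenever both cells consist of roots. Moreover, in every dimension $n\ge12$ there
are two non-isometric flat tori with connected cells which have the same spectrum
and the same nodal count.
\end{theorem}

\begin{proof}
By Poisson summation, the inner sum in (\ref{eq:gen}) equals
\[
\operatorname{vol}(T)\,t^{-n/2}e^{-\pi\kappa^2/t}\sum_{\mathbf m\in L}
e^{-\pi|\mathbf m|^2/t+2\pi\kappa\,\mathbf m\cdot\be_r/(t\ell_r)} .
\]
The last series is $Z_L(\be_r)$ at $\tau=\ii/t$ and $z=-\ii\kappa/(t\ell_r)$. So
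two isospectral tori have equal profiles, and hence equal nodal counts, if for
each length the sum of $Z_L(\be_r)$ over the edges of that length is the same for
both.

A basis of roots of $E_8\oplus D_4$ has eight members in $E_8$ and four in $D_4$.
The condition is then
$12\mathcal C_1=8\mathcal E_1\mathcal F_0+4\mathcal E_0\mathcal F_1$, which holds
by (\ref{eq:polar}).

To get connected cells, start from the simple roots. Let
$\mathbf a_1,\mathbf a_2,\mathbf a_3$ be the end nodes of the Dynkin diagram of
$E_8$, and let $\mathbf b_1,\mathbf b_2$ be two end nodes for $D_4$. Replace
$\mathbf a_1,\mathbf a_2,\mathbf b_1$ by
\[
\mathbf a_1+\mathbf a_3,\qquad\mathbf a_2+\mathbf b_2,\qquad
\mathbf b_1+\mathbf a_3 .
\]
The six remaining roots of $E_8$ form a connected diagram, and so do the three
remaining roots of $D_4$. Each new edge has a nonzero product with $\mathbf a_3$
or $\mathbf b_2$, and the last one also with the central root of $D_4$. The new
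cell is thus connected.

In $D_{12}$, with coordinate vectors $\varepsilon_i$, add the simple root
$\varepsilon_6-\varepsilon_7$ to each of the simple roots
$\varepsilon_i-\varepsilon_{i+1}$, $i=1,2,3$. This creates three edges of type
$2$. The cell is connected because $D_{12}$ is not an orthogonal sum. The
conditions for the lengths $\sqrt2$ and $2$ are now
\[
9\mathcal C_1=6\mathcal E_1\mathcal F_0+3\mathcal E_0\mathcal F_1,\qquad
3\mathcal C_2=\mathcal E_2\mathcal F_0+2\mathcal E_1\mathcal F_1,
\]
and both hold by (\ref{eq:polar}).

For $n>12$, add to both lattices an orthogonal summand $\Z^{n-12}$ with unit
vectors $\mathbf f_j$. Let $\bv\in D_{12}$ have type $3$, and let $\bv'$ be the
sum of a vector of type $2$ in $E_8$ and a root of $D_4$. Extend the two cells by
the edges $\mathbf f_j+\bv$ and $\mathbf f_j+\bv'$, all of length $\sqrt7$. The
cells stay connected. The earlier conditions are multiplied by a common factor,
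and the new one follows from $\mathcal C_3=\mathcal E_2\mathcal F_1$. The lattices
stay non-isometric, since the vectors orthogonal to all lattice vectors of length
$1$ form $D_{12}$ in one and $E_8\oplus D_4$ in the other.
\end{proof}

As a check, take cells of roots and the first two nonzero levels. For $D_{12}$ one
finds $w(1)=12\cdot4=48$ and $w(2)=12\cdot84=1008$. For $E_8\oplus D_4$ one finds
$w(1)=4\cdot12=48$ and $w(2)=8\cdot116+4\cdot20=1008$.

\subsection{Fluctuations of the difference}

For an isospectral pair write $g=g_Q=g_{Q'}$ and $\Delta\nu=\nu_Q-\nu_{Q'}$. We
measure the difference by
\begin{equation}\label{eq:S}
S(X)=\sum_Eg(E)^2\,\Delta\nu(E)^2\,e^{-E/X},\qquad
V(X)=\frac{S(X)}{\sum_Eg(E)^2e^{-E/X}} .
\end{equation}
Thus $V$ is a variance in which the levels have the weights $g^2e^{-E/X}$, whereas
\cite{GSS} gives equal weights to the levels in a window. The heuristic law
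$\Delta\nu^2\approx E/g$ of \cite{GSS} predicts that $S(X)$ has the order of
$\sum_EE\,g(E)e^{-E/X}$, which is $X^{n/2+1}$ by Weyl's law.

\begin{theorem}\label{th:var}
Let $Q,Q'$ be isospectral, and suppose that $\Delta\nu(E)\ne0$ for at least one
level.

\noindent(i) In every dimension, and whether or not the tori are rational,
\[
\liminf_{X\to\infty}X^{-n/2-1}S(X)>0 .
\]
In particular the counts differ at infinitely many levels.

\noindent(ii) If $n=4$, $Q$ and $Q'$ are rational, and
$\sum_r\ell_r=\sum_r\ell'_r$, then $X^{-3}S(X)$ has a finite positive limit.
\end{theorem}

The two parts are proved in appendices \ref{app:lower} and \ref{app:limit}. We
apply them to the family (\ref{eq:CS}). By property \textit{ii}, a permutation of
the parameters at most exchanges the two tori, so we may order the parameters.

\begin{theorem}\label{th:CS}
Let $0<a<b<c<d$, $\Delta\nu=\nu_{Q^+}-\nu_{Q^-}$ and $E_*=(25a+4b+c)/3$.

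\noindent(i) $\Delta\nu(E)=0$ for $E<E_*$, and $\Delta\nu(E_*)=8/g(E_*)$.

\noindent(ii) If the parameters are rational, $V(X)$ has a finite positive limit.

\noindent(iii) If the ratio of any two parameters is irrational, then
$V(X)=X^{1+o(1)}$.
\end{theorem}

Parts (ii) and (iii) cover all five pairs simulated in \cite{GSS}. Part (i)
implies the theorem of \cite{BPK}. The form $25a+4b+c$, and the role of even and
odd permutations, already appear in the lists of that paper. What we must show in
addition is that no other vectors cancel this contribution to the average.

\begin{proof}
(i) For $\bq\in\Z^4$ let $\bk=(K\pm3I)\bq$, and call $\bp=(|k_1|,\dots,|k_4|)$ the
\emph{pattern} of $\bq$ for $Q^\pm$. The entries of $\bp$ have equal parity,
$|\bp|^2=12|\bq|^2$, and the level is
\[
E(\bp)=\tfrac1{12}(ap_1^2+bp_2^2+cp_3^2+dp_4^2).
\]
Let $W(\bp)$ be the sum of $\|\bq\|_1$ over the vectors of pattern $\bp$ for
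$Q^+$, minus the same sum for $Q^-$. Then $w_{Q^+}(E)-w_{Q^-}(E)$ is the sum of
$W(\bp)$ over the patterns with $E(\bp)=E$. By property \textit{ii}, $W$ changes
sign when two neighbouring entries of $\bp$ are exchanged. So $W(\bp)=0$ unless
the four entries are distinct.

Suppose that they are distinct and $|\bp|^2<120$. Since they have equal parity and
$12$ divides $|\bp|^2$, the pattern is a permutation of $(7,5,3,1)$ or
$(8,4,2,0)$. In both cases $|\bq|^2=7$, which forces $\|\bq\|_1=5$. Each pattern
occurs equally often for $Q^+$ and $Q^-$, as isospectrality for rationally
independent parameters shows. Hence $W(\bp)=0$.

Suppose next that the entries are distinct and $|\bp|^2\ge120$. Among their
permutations, the decreasing one has the strictly lowest level. It has $p_3\ge2$
and $p_2\ge4$, so
\[
12E(\bp)=a|\bp|^2+(b-a)p_2^2+(c-a)p_3^2+(d-a)p_4^2\ge100a+16b+4c=12E_* .
\]
Equality holds only for $\bp_*=(10,4,2,0)$.

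It remains to compute $W(\bp_*)$. We have $12\bq=\pm3\bk-K\bk$. The fourth
component shows that $3$ divides $k_1+k_2+k_3$, so $\bk$ is $(10,4,-2,0)$ or its
negative. This gives $\bq=\pm(2,2,-1,-1)$ for $Q^+$ and $\bq=\pm(3,0,0,1)$ for
$Q^-$. Hence $W(\bp_*)=2(6-4)=4$, which proves (i).

(ii) By part (i), property \textit{i} and theorem \ref{th:var}, $X^{-3}S(X)$ has a
finite positive limit. For a positive definite integral form in four variables,
$\sum_{E\le X}g(E)^2\sim CX^3$ with $C>0$ \cite{Mueller}. By partial summation the
denominator of $V$ is also asymptotic to a positive multiple of $X^3$.

(iii) We claim that $X^2\ll\sum_{E\le X}g(E)^2\ll X^{2+\epsilon}$ for every
$\epsilon>0$. The lower bound follows from Weyl's law. For the upper bound we
count pairs $\bk,\bk'\in\Z^4$ of size $O(\sqrt X)$ for which the integers
$m_i=k_i^2-k_i'^2$ satisfy $am_1+bm_2+cm_3+dm_4=0$. A given $m_i\neq0$ has
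$O(X^\epsilon)$ such representations, by the divisor bound, and $m_i=0$ has
$O(\sqrt X)$.

The solutions $\mathbf m$ form a lattice of rank at most two. Those with no zero
entry therefore contribute $O(X^{2+\epsilon})$, and $\mathbf m=0$ contributes
$O(X^2)$. Since all ratios are irrational, any other solution has exactly one zero
entry and lies on one of at most four lines. These contribute
$O(X^{3/2+\epsilon})$, and the claim follows.

The denominator of $V$ is thus $X^{2+o(1)}$. Since $\Delta\nu(E)^2=O(E)$, we also
have $S(X)\ll X^{3+\epsilon}$. Theorem \ref{th:var} gives $S(X)\gg X^3$.
\end{proof}

\section{Summary and conclusions}\label{sec:sum}

Together with the spectrum, the nodal count carries exactly the information in the
profiles (\ref{eq:profile}). For almost every cell of every flat torus this
determines the torus, and in this sense the conjecture of \cite{GSS} holds in all
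dimensions. Without a condition on the cell it is false from dimension twelve on.
Choosing the shortest possible edges does not save it, since the cells of roots in
theorem \ref{th:counter} are of that kind.

We have not decided whether counterexamples exist for $4\le n\le11$. Nor have we
decided whether the unaveraged lists of \cite{BPK} determine the torus for every
cell. Theorem \ref{th:main} applies to these lists, because they determine the
averages, but theorem \ref{th:counter} concerns the averages only. Finally, our
results on fluctuations use the weights in (\ref{eq:S}), and we make no claim about
the asymptotics of the unweighted variance.

\appendix

\section{The lower bound for the fluctuations}\label{app:lower}

We prove theorem \ref{th:var}(i). For irrational tori (\ref{eq:inv}) is not
available, so we pass to a larger group. The metaplectic group $\mathcal M$, the
double cover of $Sp(2n,\R)$, acts continuously on the Schwartz functions
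$F(\bq)$ on $\R^n$. We use the following standard facts \cite{LV}.

\medskip\noindent\textit{I.} For symmetric $B$ and $y>0$ there are elements
$\mathsf N(B)$ and $\mathsf D(y)$ of $\mathcal M$, which send $F(\bq)$ to
$e^{\ii\pi\bq\cdot B\bq}F(\bq)$ and to $y^{n/4}F(\sqrt y\,\bq)$ respectively.

\medskip\noindent\textit{II.} The functional $\Sigma F=\sum_{\bq\in\Z^n}F(\bq)$ is
invariant under a lattice $\Gamma\subset\mathcal M$, which contains $\mathsf N(B)$
whenever $B$ has even integer entries.

\medskip\noindent\textit{III.} Each $h\in\mathcal M$ conjugates multiplication by
$e^{2\pi\ii tq_r}$ into a translation in phase space, that is, a shift of the
argument times a factor of modulus one.

\medskip
Define on $\Gamma\backslash\mathcal M$ the function
\[
\Psi_Q(h)=\frac1{2\pi^2}\sum_r\int_\R
\Sigma\Big(h\big[(1-\cos2\pi tq_r)\,e^{-\pi\bq\cdot Q\bq}\big]\Big)\frac{\dd t}{t^2}.
\]
Let $h$ range over a compact set. For $0<|t|\le1$, the function in square brackets
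divided by $t^2$ stays bounded in the Schwartz space, so the integrand is bounded.
For $|t|\ge1$ the integrand is $O(t^{-2})$ by \textit{III}, because
$\sup_{\mathbf s\in\R^n}\sum_\bq|F(\bq+\mathbf s)|$ is a continuous seminorm. Hence
$\Psi_Q$ is continuous, and so is $\Psi(h,h')=\Psi_Q(h)-\Psi_{Q'}(h')$ on
$(\Gamma\backslash\mathcal M)^2$.

Put $\mathsf u(x)=(\mathsf N(xQ),\mathsf N(xQ'))$ and
$\mathsf a(y)=(\mathsf D(y),\mathsf D(y))$. By \textit{I},
$\Psi(\mathsf u(x)\mathsf a(y))$ equals the right side of (\ref{eq:Phi0}). By
\textit{II}, the closure of the curve $\mathsf u(x)$ in
$(\Gamma\backslash\mathcal M)^2$ is a compact torus $\mathcal T$. Let $\dd\omega$
be its normalized Haar measure. The mean of $|\Psi(\mathsf u(x)\mathsf a(y))|^2$
over $x\in\R$ can be computed by Parseval's formula, or by the Kronecker--Weyl
theorem. Since $\dd\omega$ is invariant under $\mathsf u(x)$, this gives
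\begin{equation}\label{eq:parseval}
\tfrac14\,y^{\frac n2+1}S\Big(\frac1{2\pi y}\Big)
=\int_{\mathcal T}\int_0^1|\Psi(\omega\,\mathsf u(x)\mathsf a(y))|^2\dd x\dd\omega .
\end{equation}

The map
\[
\gamma\mapsto\begin{pmatrix}\gamma_{11}I&\gamma_{12}Q\\
\gamma_{21}Q^{-1}&\gamma_{22}I\end{pmatrix},
\]
together with the same map for $Q'$, embeds $SL(2,\R)$ in $Sp(2n,\R)^2$. Let
$\mathcal H\subset\mathcal M^2$ be the connected group which covers the image. It
contains $\mathsf u(x)$ and $\mathsf a(y)$, and
$\mathsf u(x)\mathsf a(y)=\mathsf a(y)\mathsf u(x/y)$. By Ratner's theorem
\cite{Ratner}, the closure of each orbit $\omega\mathcal H$ is a homogeneous space
with an invariant probability measure $m_\omega$. Shah's theorem on expanding
translates \cite[theorem 1.4]{Shah}, applied in this space, states that
\[
\lim_{y\to0}\int_0^1\varphi(\omega\,\mathsf u(x)\mathsf a(y))\dd x
=\int\varphi\dd m_\omega
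\]
for every bounded continuous function $\varphi$.

Take $\varphi=\min(1,|\Psi|^2)$. If $\Psi(\omega)\neq0$ the limit is positive,
because $\omega$ lies in the support of $m_\omega$. Since the counts differ at
some level, (\ref{eq:Phi0}) with $y=1$ shows that $\Psi\ne0$ on a nonempty open
subset of $\mathcal T$. On that subset the inner integral in (\ref{eq:parseval})
has a positive lower limit as $y\to0$. Fatou's lemma completes the proof.

\section{The limit for rational tori in four dimensions}\label{app:limit}

We prove theorem \ref{th:var}(ii). Rescale the tori so that \textit{(b)} applies.
The pair $(\tau,-\alpha)$ gives the usual coordinates on $SL(2,\R)$. By
(\ref{eq:inv}), which needs only isospectrality, $|\Phi|^2$ is a continuous
function on $\Gamma_0(N)\backslash SL(2,\R)$. We show that it is bounded.

Every point of this space can be written as $(\gamma\tau,\alpha-\arg J)$, with
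$y\ge\sqrt3/2$ and $\gamma$ in a finite subset of $SL(2,\Z)$. By \textit{(c)}, the
value of $\Phi$ there is given, up to a phase, by (\ref{eq:Phi}) with the theta
series summed over $L$ and $L'$ with bounded coefficients. The term $\xi=0$
contributes $c_\gamma(0)\sum_r\ell_r$ times a function of $y$ and $\alpha$ alone.
It therefore cancels between the two tori.

The rest of each series is even in $t$. For $|t|\le1$, it and its second
derivative in $t$ decay exponentially as $y\to\infty$. So the range $|t|\le1$, and
the value at $t=0$, make bounded contributions to (\ref{eq:Phi}). For $|t|\ge1$ we
use the estimate
\[
\int_{|t|\ge1}e^{-\pi(s+\lambda t)^2}\frac{\dd t}{t^2}\le\frac{C}{1+s^2},
\qquad-1\le\lambda\le1 .
\]
Indeed, the integral is at most $2$. The part with $|\lambda t|\le|s|/2$ is at
most $2e^{-\pi s^2/4}$. On the remaining part $t^{-2}\le4\lambda^2/s^2$, so that
part is at most $4|\lambda|/s^2$.

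Apply this with $\lambda=\sin\alpha$ and $s=\sqrt y\,\xi\cdot\bu_r$. By
\textit{(a)}, and since $n=4$, the remaining contribution of the edge $\be_r$ is
at most a constant times
\[
y\sum_{\xi\in L\setminus\{0\}}\frac{e^{-\pi y|\xi^\perp|^2}}{1+y(\xi\cdot\bu_r)^2},
\]
where $\xi^\perp$ is the component of $\xi$ orthogonal to $\be_r$. The vectors
with $\xi^\perp=0$ are the multiples $m\be_r$, and they give at most
$\sum_{m\ne0}(m\ell_r)^{-2}$. The others lie on lines parallel to $\be_r$. The sum
of $(1+y(\xi\cdot\bu_r)^2)^{-1}$ along a line is uniformly bounded, and
$\xi^\perp$ runs over the nonzero points of a lattice. Their total is thus
exponentially small in $y$. Hence $\Phi$ is bounded.

By the equidistribution of long closed horocycles \cite{Sarnak}, the average of a
bounded continuous function over the points $(x+\ii y,0)$, $0\le x\le1$, tends to
its mean over $\Gamma_0(N)\backslash SL(2,\R)$ as $y\to0$. The levels are even
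integers, so (\ref{eq:Phi0}) gives
\[
\int_0^1|\Phi(x+\ii y,0)|^2\dd x=\tfrac14\,y^3S\Big(\frac1{2\pi y}\Big).
\]
Therefore $X^{-3}S(X)$ has a finite limit. The limit is positive because $\Phi$ is
continuous and not identically zero.

\end{document}
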